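# Worst-Case Traffic for Statistical Multiplexing with Leaky-Bucket Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the most demanding traffic that a stationary source can send through a leaky bucket with a peak-rate limit. Demand is measured by the expectation of a convex function of the volume sent in a window of length $T$; the exponential function gives the effective bandwidth. Walsh conjectured the form of the worst source in 2003, and proved the conjecture when $T$ is shorter than the times needed both to fill and to empty the bucket. We determine the worst source for every $T$, every convex function and every mean rate. When active, it repeats a symmetric four-phase cycle with one free parameter, so the worst-case effective bandwidth is a one-dimensional maximum. As a consequence, we obtain the exact worst-case overflow exponent of a buffer shared by many independent regulated sources.

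## I. Introduction

A network that guarantees quality of service seldom knows the statistics of its sources. It knows only the contract that each source obeys, usually a leaky bucket and a peak rate [1]. Provisioning for simultaneous bursts from all sources is safe but wasteful. If the sources are independent, less capacity suffices, and the amount needed is governed by their effective bandwidths [2], [3]. The operator therefore needs the largest effective bandwidth that the contract permits.

This extremal problem has been studied since the 1990s. In [4], resources are allocated by modeling each source as a periodic on-off process. In [5] and [6], on-off sources are shown not to be the worst once a buffer is present. In [7], a burst preceded and followed by transmission at the leak rate, called an *inverted T*, is used as an approximation to the worst case. In [8], the problem is reduced to periodic sources and necessary conditions for optimality are derived. In [9], Walsh conjectures the form of the worst source, and proves the conjecture when the time scale $T$ is below both the filling time and the emptying time of the bucket. This excludes every window that can hold a full burst, and we know of no later solution for such windows. Other work gives upper bounds, notably the two-point bound in [2] and the overflow bounds in [10]–[13].

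We remove the restriction on $T$ and obtain two results.

- For a *single source*, an inverted T, mixed with silence to meet the mean rate, maximizes the expectation of any given convex function of the window volume. This closes the problem left open in [9].
- For *many sources*, the worst-case overflow exponent is given by an explicit finite-dimensional formula.

The extremal pattern is thus the one already proposed in the literature, and our contribution is the proof of its optimality. The difficulty is that a convex functional is being maximized, so local optimality conditions are not sufficient. We instead build a Lagrange multiplier separately for each competing trajectory. It is piecewise monotone, and its changes are charged to a cumulative storage constraint. Monotone multipliers for such constraints are the water levels of staircase water-filling [14, Theorem 3], where they solve a concave problem. No result of [8] or [9] is used.

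Section II describes the model. Section III states the single-source result, and Section IV proves the inequality behind it. Section V treats many sources, Section VI works out an example, and Section VII concludes.

## II. System Model

*1) Traffic Constraints:* Let $A(s,t]$ be the volume sent in $(s,t]$. Given a bucket size $\sigma>0$, a leak rate $\rho>0$ and a peak rate $R\in(\rho,\infty]$, the measure $A$ is *conforming* if
$$A(s,t]\le\min\{R(t-s),\ \sigma+\rho(t-s)\},\qquad s<t .$$
The bucket fills in time $t_f=\sigma/(R-\rho)$ at the peak rate, and empties in time $t_e=\sigma/\rho$ during silence.

*2) Stationary Sources:* For $0\le m\le\rho$, let $\mathcal S_m$ be the set of conforming random measures on $\mathbb R$ with a shift-invariant law and mean rate $m$.

*3) Inverted-T Sources:* For $d\ge0$, the source $A_d$ repeats the following cycle, with a uniformly random phase:

1. rate $\rho$ for time $d$;
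2. rate $R$ for time $t_f$ (an instantaneous burst $\sigma$ if $R=\infty$);
3. rate $\rho$ for time $d$;
4. silence for time $t_e$.

We have $A_d\in\mathcal S_\rho$. Its bucket content is a trapezoidal wave whose two plateaus have length $d$. The choice $d=0$ gives the on-off source.

## III. Single Source: Arbitrary Time Scale

### A. Problem Statement

Fix $T>0$ and a convex function $f:\mathbb R\to\mathbb R$. We want to maximize $\mathbb E f(A(0,T])$ over $\mathcal S_m$. For $\theta>0$, the choice $f(x)=e^{\theta x}$ maximizes the effective bandwidth $(\theta T)^{-1}\log\mathbb E e^{\theta A(0,T]}$.

### B. Optimal Solution

Let $\mathcal D_T=\big[(T-\max\{t_e,t_f\})^+,\,T\big]$.

**Theorem 1.** For every $T>0$, every convex $f$ and every $m\in[0,\rho]$,
$$\max_{A\in\mathcal S_m}\mathbb E f(A(0,T])=\Big(1-\frac m\rho\Big)f(0)+\frac m\rho\max_{d\in\mathcal D_T}\mathbb E f(A_d(0,T]). \tag{1}$$
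The maximum is attained by the source that equals an optimal $A_d$ with probability $m/\rho$ and is silent otherwise.

**Corollary 1.** The largest effective bandwidth in $\mathcal S_m$ is $\Lambda(\theta,T)/(\theta T)$, where
$$\Lambda(\theta,T)=\log\Big(1-\frac m\rho+\frac m\rho\max_{d\in\mathcal D_T}\mathbb E e^{\theta A_d(0,T]}\Big).$$

*Remark 1.* Ergodic sources have the same supremum, as is seen by alternating long stretches of $A_d$ with long silences.

### C. Normalized Form

We measure the bucket content in units of $\sigma$, and time in units of $\max\{t_e,t_f\}$. After reversing time if necessary, the content falls at speed at most $1$ and rises at speed at most $1/\alpha$, where $\alpha\le1$. Assume $\alpha>0$, and write
$$\gamma=1+\alpha,\qquad \eta=\alpha/\gamma,\qquad a=\min\{1,T\},\qquad b=\min\{1,T/\alpha\}.$$
For $p\in[0,a]$, let $Z_p$ be the trapezoidal wave between $0$ and $1$ with fall time $1$, rise time $\alpha$ and plateaus of length $d=T-p$. Let $\mathsf L(x,y)$ denote Lebesgue measure on $(x,y)$.

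**Lemma 1.** Under a uniform phase, the law of $Z_p(s+T)-Z_p(s)$ is proportional to
$$\mu_p=\tfrac{|T-1|}{2}\,\delta_{-a}+\mathsf L(-a,-p)+\nu_p,$$
where, with $r=\min\{1,\gamma+T-2p\}$,
$$\nu_p=\begin{cases}\eta\,\mathsf L(-p,p/\alpha)+\alpha\,\mathsf L(p/\alpha,b)+\frac{|T-\alpha|}{2}\,\delta_b, & p\le\alpha,\\[1mm] \eta\,\mathsf L(-p,\gamma-p)+\mathsf L(\gamma-p,r)+\frac{|T+\alpha-2p|}{2}\,\delta_r, & p\ge\alpha.\end{cases}$$
The measure $\mu_p$ has mean zero and total mass $T-p+\gamma/2$.

The proof is in Appendix A. Lemma 1 makes the right side of (1) explicit. Appendix B reduces Theorem 1 to the following deterministic inequality.

**Proposition 1.** Let $Z:\mathbb R\to[0,1]$ be periodic and Lipschitz, with $-1\le Z'\le1/\alpha$. For convex $f$, the time average of $f(Z(s+T)-Z(s))$ is at most
$$J=\max_{0\le p\le a}\frac{\int f\,d\mu_p}{T-p+\gamma/2}.$$

## IV. Periodic Bucket Trajectories

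This section proves Proposition 1. By adding $\varepsilon x^2$ and letting $\varepsilon\to0$, we may assume that $f$ is strictly convex. Then $J>f(0)$.

### A. The Storage Constraint

Define
$$D(s)=Z(s+T)-Z(s),\qquad M(s)=\int_s^{s+T}Z-\frac T2 .$$
Then $M'=D$, $-a\le D\le b$ and $|D'|\le1/\eta$. Moreover,
$$|M|\le\frac{T-D^2}{2}\ \text{ if }D<0,\qquad |M|\le\frac{T-\alpha D^2}{2}\ \text{ if }D>0. \tag{2}$$
Indeed, if $D(s)=-u<0$, then $Z(s)\ge u$, $1-Z(s+T)\ge u$ and $u\le T$. Since $Z$ falls at speed at most $1$, the integrals of $Z$ and of $1-Z$ over the window are both at least $u^2/2$. The case $D>0$ is the same, with speed $1/\alpha$.

### B. Multipliers

For a multiplier $\ell\in\mathbb R$, let
$$\lambda(x)=\frac{f(x)-J}{x},\qquad g_\ell(x)=J+\ell x-f(x)=(\ell-\lambda(x))\,x .$$
The function $g_\ell$ is strictly concave and $g_\ell(0)>0$. The function $\lambda$ is strictly increasing on each half-line, with $\lambda(0-)=+\infty$ and $\lambda(0+)=-\infty$. Since $\mu_p$ has mean zero, the definition of $J$ gives
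$$\int g_\ell\,d\mu_p\ge0\qquad\text{for all }\ell\text{ and all }p\in[0,a]. \tag{3}$$

Put $\ell_0=\lambda(-a)$ and $\ell_1=\lambda(b)$. For $\ell\ge\ell_0$, let $-u(\ell)\in[-a,0)$ be the negative root of $g_\ell$. For $\ell\le\ell_1$, let $v(\ell)\in(0,b]$ be its positive root. Both are continuous, with $u$ decreasing and $v$ increasing. Define
$$F(k)=\int_{\ell_0}^k\frac{T-u(\ell)^2}{2}\,d\ell,\qquad G(k)=\int_k^{\ell_1}\frac{T-\alpha v(\ell)^2}{2}\,d\ell .$$
Both integrands are nonnegative. We have
$$-F(k)=\int_{-a}^{-u(k)}g_k+\frac{|T-1|}2\,g_k(-a),\qquad -G(k)=\alpha\int_{v(k)}^{b}g_k+\frac{|T-\alpha|}2\,g_k(b). \tag{4}$$
To see this, write $k-\lambda(x)$ as an integral over $\ell$, exchange the integrals, and use $a^2+a|T-1|=\alpha b^2+b|T-\alpha|=T$.

For $k\in[\ell_0,\ell_1]$, we select an interval $[-p,q]\subset[-u,v]$, where all four endpoints depend on $k$. If $u+v\le\gamma$, take $p=u$ and $q=v$. Otherwise take the unique pair with $p+q=\gamma$ and $g_k(-p)=g_k(q)$. Set
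$$H(k)=\int_{-u}^{v}g_k-(1-\eta)\int_{-p}^{q}g_k,\qquad \phi(k)=\gamma+T-2p-v .$$
These functions are continuous. If $u+v\le\gamma$, then
$$\phi=(\gamma-u-v)+(T-u)\ge0. \tag{5}$$

Below, $F$ and $G$ bound the gain from moving the multiplier, while $H$ bounds from below the cost of moving $D$ between the two roots. The next two lemmas are proved in Appendices C and D.

**Lemma 2.** At any $k\in[\ell_0,\ell_1]$:

1. if $u=\alpha v$, then $F+G\le H$;
2. if $u\le\alpha v$, then $G\le H$;
3. if $u\ge\alpha v$ and $\phi\ge0$, then $F\le H$.

**Lemma 3.** Let $k\ge\ell_0$, $u=u(k)$ and $c\in(0,b]$, with $g_k(c)\ge0$. Suppose that $t<t'$, $D(t)=-u$, $D(t')=c$, and $-u\le D\le c$ on $[t,t']$. Then
$$\int_t^{t'}g_k(D(s))\,ds\ge\eta\int_{-u}^cg_k .$$
If, in addition, $p\le u$ and $q\le c$ satisfy $p+q=\gamma$ and $g_k(-p)=g_k(q)$, then
$$\int_t^{t'}g_k(D(s))\,ds\ge\int_{-u}^cg_k-(1-\eta)\int_{-p}^qg_k+\big(1-c-Z(t')\big)g_k(c).$$
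In particular, the left side is at least $H(k)$ when $c=v(k)$.

### C. Sweeps

Let $r_0=\gamma+T-2a$. For $c\in[r_0,b]$, put
$$p_c=\tfrac12(\gamma+T-c),\qquad q_c=\gamma-p_c,$$
and let $\kappa(c)$ be the slope of the chord of $f$ over $[-p_c,q_c]$. Since $c\ge r_0\ge\gamma-T$, we have $q_c\le c$ and $\alpha\le p_c\le a$. By Lemma 1, the positive atom of $\mu_{p_c}$ lies at $c$ and has mass $(1-c)/2$. The function $\kappa$ is increasing.

Define
$$L(c)=\begin{cases}\lambda(c),&0<c<r_0,\\ \max\{\lambda(c),\kappa(c)\},&r_0\le c\le b.\end{cases}$$
This function is strictly increasing and upper semicontinuous on $(0,b]$. Along the trajectory, set

- $L^+(s)=L(D(s))$ if $D(s)>0$, and $L^+(s)=-\infty$ otherwise;
- $L^-(s)=\lambda(D(s))$ if $D(s)<0$, and $L^-(s)=+\infty$ otherwise.

Any real $\ell\in[L^+(s),L^-(s)]$ satisfies $g_\ell(D(s))\ge0$.

An interval $[s^-,s^+]$ is a *sweep* if $\ell^-:=L^-(s^-)<\ell^+:=L^+(s^+)$ and
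$$L^-(s)\ge\ell^-,\qquad L^+(s)\le\ell^+,\qquad L^+(s)\le L^-(s') \tag{6}$$
whenever $s^-\le s\le s'\le s^+$. Its *peak* is $c=D(s^+)$, and its *surplus* is
$$S=\int_{s^-}^{s^+}\big(f(D)-J\big)\,ds-\ell^+M(s^+)+\ell^-M(s^-).$$

**Lemma 4.** If $L(c)=\lambda(c)$, then $S\le0$. If $L(c)>\lambda(c)$, then
$$S\le\Big(Z(s^+)-\frac{1-c}{2}\Big)\,g_{L(c)}(c).$$

*Proof.* Call the two cases A and B. Choose any $k\in[\ell^-,\ell^+]$ in case A, and $k=\ell^+$ in case B. Let $t$ be the last time in the sweep with $L^-\le k$, so that $D(t)=-u(k)$. In case A, let $t'$ be the first time after $t$ with $D=v(k)$. In case B, let $t'=s^+$.

In both cases $-u(k)\le D\le D(t')$ on $[t,t']$. In case B, the upper bound follows from (6) and the strict monotonicity of $L$.

Define the multiplier
$$\ell(s)=\begin{cases}\min\{L^-(s'):s\le s'\le t\},&s^-\le s\le t,\\ k,&t\le s\le t',\\ \max\{\lambda(D(s')):t'\le s'\le s,\ D(s')>0\},&t'<s\le s^+.\end{cases}$$
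It is continuous and nondecreasing, and runs from $\ell^-$ to $\ell^+$. By (6), $g_{\ell(s)}(D(s))\ge0$ throughout the sweep. Before $t$, the multiplier increases only where $D=-u(\ell)$. After $t'$, it increases only where $D=v(\ell)$.

Since $f(D)-J=\ell M'-g_\ell(D)$, integration by parts gives
$$S=-\int M\,d\ell-\int g_{\ell(s)}(D(s))\,ds. \tag{7}$$

*Case A.* Here $\ell_0\le\ell^-<\ell^+\le\ell_1$. By (2), (7) and Lemma 3,
$$S\le F(k)-F(\ell^-)+G(k)-G(\ell^+)-H(k). \tag{8}$$

Suppose first that $u(\ell^+)<\alpha v(\ell^+)$. Since $u(\ell_0)=a\ge\alpha b$, some $k^*\in[\ell_0,\ell^+)$ satisfies $u(k^*)=\alpha v(k^*)$. If $k^*\ge\ell^-$, take $k=k^*$ in (8) and apply Lemma 2(1). Otherwise take $k=\ell^-$ and apply Lemma 2(2). Either way, $S\le0$.

Suppose now that $u(\ell^+)\ge\alpha v(\ell^+)$, and take $k=\ell^+$. By Lemma 2(3), it suffices to show that $\phi(k)\ge0$. By (5), we may assume that $u+v>\gamma$. Recall that $v=c$.

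- If $c<r_0$, then $p\le a$ gives $\phi\ge r_0-c>0$.
- If $c\ge r_0$, then $\kappa(c)\le k$, and $k$ is the slope of the chord of $f$ over $[-p,\gamma-p]$. This slope is strictly decreasing in $p$. Hence $p\le p_c$, which is the inequality $\phi\ge0$.

*Case B.* Here $k=\kappa(c)>\lambda(c)$, so $g_k(c)>0$. By concavity, $g_k(-p_c)=g_k(q_c)>0$, and thus $p_c<u(k)$. Applying (2) and Lemma 3 to (7), and then (4) and Lemma 1, gives
$$\begin{aligned}S&\le F(k)-\int_{-u(k)}^cg_k+(1-\eta)\int_{-p_c}^{q_c}g_k-\big(1-c-Z(s^+)\big)g_k(c)\\&=-\int g_k\,d\mu_{p_c}+\Big(Z(s^+)-\frac{1-c}2\Big)g_k(c).\end{aligned}$$
The claim follows from (3). ∎

### D. Proof of Proposition 1

Suppose that $\sup L^+\le\inf L^-$. Then a single real $\ell$ satisfies $f(D)-J\le\ell D$ at all times. Since $D$ has average zero, we are done.

Otherwise, regard time as a circle whose length is one period. Consider finite cyclic sequences of points marked alternately $+$ and $-$, with score
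$$W=\sum_{+\text{ points}}L^+-\sum_{-\text{ points}}L^- .$$
Some sequence has $W>0$. Deleting an adjacent pair with $L^+\le L^-$ does not decrease $W$, so we may restrict to sequences that have no such pair.

In these sequences, $L^+>\ell_0$ at every $+$ point and $L^-<L(b)$ at every $-$ point. Hence $|D|$ is bounded away from zero at all marked points. Since $D$ is Lipschitz, adjacent points are uniformly separated, and their number is bounded. By compactness and semicontinuity, $W$ has a maximizer. Fix one in which every adjacent pair has $L^+>L^-$.

Each arc from a $-$ point to the next $+$ point is a sweep. If one of the first two inequalities in (6) failed, moving an endpoint to $s$ would increase $W$. If the third failed, so would inserting $s$ and $s'$ as a new pair.

For the remaining arcs, use the reflection $\tilde Z(s)=1-Z(-s)$. It satisfies the same constraints as $Z$, and
$$\tilde D(s)=D(-s-T),\qquad \tilde M(s)=-M(-s-T).$$
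By the same exchange argument, each arc from a $+$ point $s^+$ to the next $-$ point $s^-$ corresponds to a sweep of $\tilde Z$. Its surplus is
$$\int_{s^+}^{s^-}\big(f(D)-J\big)\,ds+\ell^+M(s^+)-\ell^-M(s^-).$$
When all surpluses are added, the terms containing $M$ cancel. Their sum is therefore the integral of $f(D)-J$ over one period.

Finally, pair the two arcs that meet at a $+$ point $s^+$. They have the same peak $c$, and $\tilde Z(-s^+-T)=1-c-Z(s^+)$. The two bounds given by Lemma 4 thus add up to zero. The integral of $f(D)-J$ over a period is at most zero, as required. ∎

## V. Many Sources

Let $n$ independent sources from $\mathcal S_m$, not necessarily identically distributed, share a server of rate $nC$, where $C>\rho$. The backlog is
$$Q_n=\sup_{T\ge0}\Big(\sum_{i=1}^nA_i(-T,0]-nCT\Big).$$
For $B>0$, let $P_n(B)$ be the supremum of $\mathbb P(Q_n>nB)$ over all such sources. Define the nondecreasing function
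$$I(B)=\inf_{T>0}\ \sup_{\theta\ge0}\ \big[\theta(B+CT)-\Lambda(\theta,T)\big].$$

**Theorem 2.** For every $B>0$,
$$I(B-)\le\liminf_{n\to\infty}-\tfrac1n\log P_n(B)\le\limsup_{n\to\infty}-\tfrac1n\log P_n(B)\le I(B+).$$
In particular, the worst-case exponent equals $I(B)$ wherever $I$ is continuous.

*Proof.* Only windows with $T\le T_0=\sigma/(C-\rho)$ can cause overflow. Rounding $T$ up to a multiple of $1/n$ adds at most $C$ to the service. The union bound, Chernoff's inequality and Corollary 1 give
$$P_n(B)\le\lceil nT_0\rceil\,e^{-nI(B-C/n)},$$
which proves the first inequality.

For the last inequality, fix $T>0$ and $B'>B$, and put $x=B'+CT$. For a probability measure $\pi$ on $\mathcal D_T$, consider the source that is silent with probability $1-m/\rho$, and otherwise equals $A_d$ with $d\sim\pi$. Let $\Lambda_\pi(\theta)$ be the logarithmic moment generating function of its window volume.

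The function $\Lambda_\pi(\theta)-\theta x$ is continuous, concave in $\pi$ and convex in $\theta$. The set of measures $\pi$ is convex and weakly compact. By Sion's minimax theorem [15], some $\pi$ satisfies
$$\inf_{\theta\ge0}[\Lambda_\pi(\theta)-\theta x]=\inf_{\theta\ge0}[\Lambda(\theta,T)-\theta x].$$
For independent copies of this source, Cramér's theorem for half-lines [16] states that $n^{-1}\log\mathbb P(\sum_iA_i(-T,0]\ge nx)$ converges to the left side. This event implies $Q_n>nB$. Optimizing over $T$ and letting $B'\downarrow B$ completes the proof. ∎

## VI. Numerical Results

As an example, we maximize the variance of $A(0,T]$ for $\sigma=\rho=m=1$ and $R=\infty$. Letting $\alpha\to0$ in Lemma 1 gives
$$\int x^2\,d\mu_p=K-p^2+\tfrac16\big((2p-T)^+\big)^3,\qquad K=\frac T2+\frac{a^2|T-1|}2+\frac{a^3}3 .$$
Let $p^*$ be the smaller root of $p^2-(2T+1)p+K$. It satisfies $p^*\le\min\{T,1\}/2$. For $p\in[0,a]$, we have $p-T/2\le1/2$, and therefore
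$$\int x^2\,d\mu_p-2p^*\big(T+\tfrac12-p\big)=-(p-p^*)^2+\tfrac16\big((2p-T)^+\big)^3\le0,$$
with equality at $p=p^*$. By Theorem 1, the largest variance is $2p^*$, that is,
$$V(T)=\begin{cases}2T+1-\sqrt{1+2T+2T^2+\tfrac23T^3},&T\le1,\\[1mm]2T+1-2\sqrt{T^2+\tfrac5{12}},&T\ge1.\end{cases}$$
It is attained at $d=T-V(T)/2$.

The table compares $V(T)$ with the variance of the on-off source and with the upper bound $\min\{T,1\}$. This bound combines the two-point bound of [2] with the constraint $|A(0,T]-T|\le1$.

| $T$ | On-off source | Worst case $V(T)$ | Optimal $d$ | Upper bound |
|---|---|---|---|---|
| 0.25 | 0.188 | 0.221 | 0.139 | 0.25 |
| 0.5 | 0.250 | 0.393 | 0.304 | 0.5 |
| 1 | 0 | 0.620 | 0.690 | 1 |
| 2 | 0 | 0.797 | 1.602 | 1 |

The on-off model can badly underestimate the variability that the contract allows. The upper bound overestimates it by about 60% at $T=1$.

## VII. Conclusion

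We determined the worst stationary traffic allowed by a leaky bucket and a peak rate, at every time scale and for every convex cost. The solution is an inverted-T cycle mixed with silence, and its one parameter is found from an explicit law. This gives the exact worst-case effective bandwidth and many-sources overflow exponent. The exact worst-case overflow probability for a fixed number of sources is not determined here.

## Appendix A: Proof of Lemma 1

Place a descent of $Z_p$ on $[0,1]$. The wave is point-symmetric about the midpoint of each ramp, so $D$ is even about
$$s_0=\frac{1-T}2\qquad\text{and}\qquad s_1=1-p+\frac{T+\alpha}2 .$$
These times are half a period apart, and $s_1-s_0=T-p+\gamma/2$. It suffices to find the occupation measure of $D$ on $[s_0,s_1]$.

First, $D=-a$ on $[s_0,1-a]$, an interval of length $|T-1|/2$. Next, $Z_p(s+T)=0$ and $D=s-1$ until $s=1-p$. From then on, $Z_p(s)$ falls while $Z_p(s+T)$ rises, so $D$ has slope $1/\eta$.

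If $p\le\alpha$, this phase ends at $s=1$, where $D=p/\alpha$. Then $D$ has slope $1/\alpha$ until it reaches $b$ at $s=1-p+\min\{\alpha,T\}$. It remains there until $s_1$.

If $p\ge\alpha$, the phase ends at $s=1-p+\alpha$, where $D=\gamma-p$. Then $D$ has slope $1$ until $s=r$, when either $Z_p(s)$ reaches zero or $Z_p(s+T)$ starts to fall. It equals $r$ from then until $s_1$.

These phases give $\mu_p$. The mean is zero by periodicity. ∎

## Appendix B: Proof of Theorem 1

The stated source attains the right side of (1), so only the upper bound is needed. Affine functions give equality in (1). We may thus subtract a tangent at zero and assume that
$$f(x)=\int(x-c)^+\,\omega(dc),\qquad x\ge0,$$
for a nonnegative measure $\omega$ on $(0,\infty)$. Then $f$ is nonnegative and superadditive on $[0,\infty)$. Let $f^*=\max_{d\in\mathcal D_T}\mathbb Ef(A_d(0,T])$.

Assume first that $R<\infty$. We claim that a deterministic conforming $A$, with bounded support and total volume $U>0$, satisfies
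$$\int_{\mathbb R}f(A(s,s+T])\,ds\le\frac U\rho\,f^*. \tag{9}$$

Let $e(y)$ be the time at which the cumulative volume reaches $y$. For $0<c<U$, Fubini's theorem gives
$$\int_{\mathbb R}(A(s,s+T]-c)^+ds=\int_0^{U-c}\big(T-e(y+c)+e(y)\big)^+dy .$$
Consequently, a nondecreasing 1-Lipschitz change of time cannot decrease the left side of (9).

Define the bucket content and a new clock by
$$X(t)=\sup_{s\le t}\{A(s,t]-\rho(t-s)\}\in[0,\sigma],\qquad \tau(t)=\frac{A(-\infty,t]-X(t)}{\rho}.$$
Almost everywhere, $\tau'=1$ on $\{X>0\}$, while $X'=0$ and $0\le\tau'\le1$ on $\{X=0\}$. Hence $-\rho\tau'\le X'\le(R-\rho)\tau'$.

It follows that $X=\tilde X\circ\tau$, where $\tilde X:[0,U/\rho]\to[0,\sigma]$ vanishes at both ends and has slopes in $[-\rho,R-\rho]$. The image of $A$ under $\tau$ has cumulative volume $\rho s+\tilde X(s)$ on this interval. Repeat it with period $U/\rho$, and extend $\tilde X$ periodically. By superadditivity, the left side of (9) is at most
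$$\int_0^{U/\rho}f\big(\rho T+\tilde X(s+T)-\tilde X(s)\big)\,ds .$$

If $t_f\le t_e$, apply Proposition 1 to $\tilde X/\sigma$ and $x\mapsto f(\rho T+\sigma x)$, with time unit $t_e$. Otherwise, apply it to $\tilde X(-\,\cdot)/\sigma$ and $x\mapsto f(\rho T-\sigma x)$, with time unit $t_f$. In both cases, the waves $Z_p$ correspond to the sources $A_d$ with $d\in\mathcal D_T$. This proves (9).

Now restrict $A\in\mathcal S_m$ to $(0,w]$, where $w>T$, and take expectations in (9). By stationarity,
$$(w-T)\,\mathbb Ef(A(0,T])\le mwf^*/\rho .$$
Letting $w\to\infty$ gives (1).

If $R=\infty$, convolve $A$ with the uniform density on $[0,\varepsilon]$. This preserves stationarity, the mean and the bucket constraint, and gives a peak rate of at most $\rho+\sigma/\varepsilon$. As $\varepsilon\to0$, the window volumes are bounded and converge almost surely. The right side of (1) also converges, because $\mathbb Ef(A_d(0,T])$ is jointly continuous in $d$ and $t_f\ge0$. ∎

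## Appendix C: Proof of Lemma 2

The two integrals in $H$ are the maxima of $\int_Ig_k$ over all intervals $I$, and over intervals of length at most $\gamma$, respectively. Their maximizers are unique and continuous in $k$. Since $\partial_kg_k(x)=x$ and $1-\eta=1/\gamma$, the envelope theorem gives
$$2H'=v^2-u^2-\frac{q^2-p^2}{\gamma}. \tag{10}$$

*Part 1.* Here $u+v=\gamma v\le\gamma$, so $H=\eta\int_{-u}^vg_k$. Also $u\le\alpha$. By (4) and Lemma 1, $\int g_k\,d\mu_u=H-F-G$, which is nonnegative by (3).

*Part 2.* The function $u-\alpha v$ is decreasing, and is nonnegative at $\ell_0$. It therefore vanishes at some $k^*\le k$. On $[k^*,k]$ we have $u\le v$ and $u+v\le\gamma$, so
$$2(G-H)'=-(T-\alpha v^2)-\eta(v^2-u^2)\le0 .$$
At $k^*$, Part 1 gives $G-H\le-F\le0$.

*Part 3.* We first show that $(F-H)'\ge0$ wherever $\phi\ge0$. If $u+v\le\gamma$, then (10) gives
$$2(F-H)'=T-\frac{\alpha v^2+u^2}{\gamma}\ge T-\frac{\max\{\alpha v,u\}(u+v)}{\gamma}\ge0 .$$
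If $u+v>\gamma$, it gives $2(F-H)'=T-v^2+\gamma-2p\ge\phi$.

Increase $k$ until the first point at which $u=\alpha v$, or $\phi=0$, or $k=\ell_1$. Along the way, $F-H$ does not decrease. If $u=\alpha v$ at the final point, Part 1 finishes the proof. Otherwise $u>\alpha v$ there, and there are two possibilities.

- If $\phi=0$, then (5) forces $u+v\ge\gamma$. Also $v=\gamma+T-2p\le1$.
- If $k=\ell_1$, then $T\ge u>\alpha b=\min\{\alpha,T\}$. Hence $v=b=1$ and $u+v>\gamma$. Also $\gamma+T-2p\ge1$, since $\phi\ge0$.

In both cases $q=\gamma-p$, $\alpha\le p\le a$, and the positive atom of $\mu_p$ lies at $v$, where $g_k$ vanishes. By (4) and Lemma 1, $\int g_k\,d\mu_p=H-F$, which is nonnegative by (3). ∎

## Appendix D: Proof of Lemma 3

Write $g=g_k$. The first inequality holds because $g\ge0$ on $[-u,c]$, and $D$ crosses this interval at speed at most $1/\eta$.

For the second, let $w=g(-p)=g(q)\ge0$, and split $g=(g-w)^++\hat g$, where $\hat g=\min\{g,w\}$. The same speed bound gives
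$$\int_t^{t'}\big(g(D)-w\big)^+ds\ge\eta\int_{-p}^qg-\alpha w, \tag{11}$$
since $\eta(p+q)=\alpha$.

Whenever $Z(s)=\xi$, we have $-\xi\le D(s)\le\min\{1-\xi,c\}$. The function $\hat g$ is concave, so it is smallest at an endpoint of this range. It equals $w$ on $[-p,q]$, and $p+q\ge1$. Therefore $\hat g(D(s))\ge\psi(\xi)\ge0$, where
$$\psi(\xi)=\begin{cases}g(-\xi),&p\le\xi\le u,\\ w,&1-q\le\xi\le p,\\ g(\min\{1-\xi,c\}),&0\le\xi\le1-q.\end{cases}$$
Now $Z(t)\ge u$, $Z(t')\le1-c$, and $Z$ falls at speed at most $1$. Since $\hat g(D)\ge0$ on $[t,t']$,
$$\int_t^{t'}\hat g(D)\,ds\ge\int_{Z(t')}^u\psi=\int_{-u}^{-p}g+\alpha w+\int_q^cg+\big(1-c-Z(t')\big)g(c).$$
Adding (11) proves the second inequality.

When $c=v(k)$, the first inequality gives $H(k)$ if $u+v\le\gamma$, and the second gives $H(k)$ otherwise. ∎
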